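\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}
\title[Fluid-particle flows with Knudsen layers]{The small Deborah number limit for compressible fluid-particle flows with large data and Knudsen layers}
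\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Vlasov-Fokker-Planck equation coupled with the compressible Navier-Stokes equations in a bounded three-dimensional domain into which particles are injected far from equilibrium. The injection creates a Knudsen layer of amplitude one, and the entropy inequality gives no bound that is uniform in the Deborah number. We prove that weak solutions of arbitrary size nevertheless converge, along a subsequence and for all time, to a weak solution of the Navier-Stokes-Smoluchowski system. We determine the limiting boundary conditions and justify the profile of the layer. If the fluid may slip, the layer exerts a tangential stress of order one, which appears as a source in the Navier condition. The proof combines an entropy for the difference between the solution and a linear boundary layer with an interaction estimate for the particle flux.
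\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model}
Sprays and aerosols enter a vessel through nozzles or porous walls, and they are lost by deposition. The velocities of the entering particles are set by the injector and need not be in equilibrium with the gas. We ask what such an injection does to the macroscopic flow.

Let $\Omega\subset\R^3$ be a smooth bounded domain with outer normal $\nu$. In the light particle scaling of \cite{GJV1,CG,FQW}, with Deborah number $\e^2$, the particle distribution $f^\e(t,x,v)$ and the fluid density and velocity $(\rho^\e,u^\e)$ obey the Vlasov-Fokker-Planck/compressible Navier-Stokes (VFP-CNS) system
\begin{equation}\label{VFP}
\left\{\begin{aligned}
&\p_tf^\e+\frac1\e v\cdot\n_xf^\e=\frac1{\e^2}\dv_v\big[\n_vf^\e+(v-\e u^\e)f^\e\big],\\
&\p_t(\rho^\e u^\e)+\dv_x(\rho^\e u^\e\otimes u^\e)+\n_xP(\rho^\e)-\dv_x\mathbb S(u^\e)=F^\e:=\frac1\e\int_{\R^3}(v-\e u^\e)f^\e\,dv,\\
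&\p_t\rho^\e+\dv_x(\rho^\e u^\e)=0.
\end{aligned}\right.
\end{equation}
Here $P(\rho)=A\rho^\gamma$ and $\mathbb S(u)=\mu(\n u+\n u^T)+\lambda\dv u\,I$, with $A>0$, $\gamma>\frac32$, $\mu>0$ and $2\mu+3\lambda>0$. The incoming particles are prescribed:
\begin{equation}\label{inflow}
f^\e(t,x,v)=g^\e(t,x,v)\qquad\text{for }x\in\p\Omega,\ v\cdot\nu<0.
\end{equation}
On $\p\Omega$ the fluid satisfies one of the two conditions
\begin{equation}\label{BC}
\text{(D)}\quad u^\e=0,\qquad\qquad
\text{(N)}\quad u^\e\cdot\nu=0,\quad \big(\mathbb S(u^\e)\nu+\alpha u^\e\big)_\tau=0,
\end{equation}
where $\alpha>0$ and the subscript $\tau$ denotes the tangential part.

Let $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. Away from the wall one expects $f^\e\to nM$, where $(n,u,\rho)$ solves the Navier-Stokes-Smoluchowski (NSS) system
\begin{equation}\label{NSS}
\left\{\begin{aligned}
&\p_tn+\dv_x(nu)=\Delta_xn,\\
&\p_t(\rho u)+\dv_x(\rho u\otimes u)+\n_x\big(P(\rho)+n\big)=\dv_x\mathbb S(u),\\
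&\p_t\rho+\dv_x(\rho u)=0.
\end{aligned}\right.
\end{equation}
Unless $g^\e$ is a multiple of $M$, the ansatz $nM$ violates \eqref{inflow} at leading order, and a Knudsen layer of width $\e$ forms.

\subsection{Previous results and our contributions}
\mbox{}

\textit{Previous results for the well-posedness.}
Mellet-Vasseur \cite{MV07} constructed global weak solutions of \eqref{VFP} for $\gamma>\frac32$, with no slip for the fluid and with inflow or reflection for the particles. Their work rests on the theory of Lions \cite{L} and Feireisl-Novotn\'y-Petzeltov\'a \cite{FNP}. Weak solutions of \eqref{NSS} with no particle flux through the wall are due to Carrillo-Karper-Trivisa \cite{CKT}.

\smallskip
\textit{Previous results for the hydrodynamic limit.}
For an incompressible fluid, Goudon-Jabin-Vasseur treated light particles by compactness in two dimensions \cite{GJV1} and fine particles by relative entropy \cite{GJV2}. Rates in the light particle regime were obtained by Choi-Jung \cite{CJ} and, for large smooth planar data, by Li-Wen \cite{LW}. For a compressible fluid, the limits were derived formally by Carrillo-Goudon \cite{CG} and studied by Mellet-Vasseur \cite{MV08} and Ballew \cite{Ba}. Our starting point is the work of Fang-Qi-Wen \cite{FQW}, who proved pointwise convergence from \eqref{VFP} to \eqref{NSS} in $\R^3$, with rate $\e$, for small, smooth and well-prepared data.

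Boundary layers in diffusion limits are well understood for linear transport \cite{BLP,BSS,WG}. For large solutions of nonlinear models, the results of Masmoudi-Tayeb \cite{MT} and Wu-Lin-Liu \cite{WLL} concern Maxwellian inflow and diffuse reflection, which create no layer at leading order. We know of no earlier hydrodynamic limit for a fluid-particle system with a layer of amplitude one.

\smallskip
\textit{Mathematical challenges and our contributions.}
We justify the limit for data of any size, with vacuum allowed, and with inflow that is only measurable and may oscillate as $\e\to0$. There are three difficulties.
\begin{itemize}
\item The wall supplies entropy at the rate $\e^{-1}$, so the usual inequality only bounds the energy by $C\e^{-1}$. Taking the entropy relative to the layer does not close either, since it leaves the term $\e^{-1}\int f^\e|u^\e|$, integrated over the layer. We instead \emph{subtract} a linear layer, cut off near the wall in the spirit of Hopf's extension, and measure the remainder by an even convex function growing like $|z|\log|z|$. The work of the drag force then cancels up to an error that contains no factor $f^\e$, and the viscosity absorbs this error.

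\item In three dimensions, the bounds $\int f^\e dv\in L\log L$ and $u^\e\in H^1$ do not control the particle flux. We show that the particle velocities have a definite variance outside a set carrying little mass. A two-particle virial identity, modeled on the interaction Morawetz estimate of \cite{CKSTT}, then gives the missing $H^{-1}$ estimate.

\item The drag force has size $\e^{-1}$ in the layer and concentrates on the wall. We compute its limit, together with the boundary value of $n$, by testing against adjoint half-space solutions, a classical device in linear transport.
\end{itemize}

\subsection{Notations}
\mbox{}

(i) We write $a\lesssim b$ for $a\le Cb$. Constants may depend on the data and on $T$, but not on $\e$, unless written $C_\e$. We set $Q_T=(0,T)\times\Omega$ and $S_T=(0,T)\times\p\Omega$.

(ii) We put $\av{\varphi}=\int_{\R^3}\varphi M\,dv$, and $L^p_M$ refers to the measure $M\,dv\,dx\,dt$. Further,
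\[
\n_v^*X=v\cdot X-\dv_vX,\qquad \LL=-\n_v^*\n_v=\Delta_v-v\cdot\n_v,
\]
so that $\av{\varphi\n_v^*X}=\av{X\cdot\n_v\varphi}$ and $\av{v\varphi}=\av{\n_v\varphi}$. We fix a smooth radial function $0\le\vartheta\le1$ that equals $1$ on $B_1$ and is supported in $B_2$, and we set $\vartheta_R=\vartheta(\cdot/R)$.

(iii) The function $d\in C^\infty(\overline\Omega)$ is positive in $\Omega$, satisfies $|\n d|\le1$, and equals the distance to $\p\Omega$ on a tubular neighborhood $\{d<d_0\}$. The inward normal velocity is $w=v\cdot\n d$, and $M_1(w)=(2\pi)^{-1/2}e^{-w^2/2}$.

(iv) Let $\VV=H^1_0(\Omega)^3$ in case (D), and $\VV=\{u\in H^1(\Omega)^3:u\cdot\nu=0\}$ in case (N). Set
\[
\mathfrak a(u,\phi)=\int_\Omega\mathbb S(u):\n\phi+\alpha\int_{\p\Omega}u\cdot\phi,\qquad
E(\rho,u)=\int_\Omega\Big(\frac12\rho|u|^2+\frac{A\rho^\gamma}{\gamma-1}\Big).
\]
By Korn's inequality, $\mathfrak a(u,u)\ge c_0\|u\|_{H^1}^2$ on $\VV$ for some $c_0\in(0,1]$.

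\subsection{Main results}
The limiting boundary conditions involve two fixed functions, provided by the half-range theory of Beals-Protopopescu \cite{BP} and Beals \cite{Be}.

\begin{proposition}\label{half}
Let $\kappa\in\{0,1\}$. The problem
\begin{equation}\label{adj}
\left\{\begin{aligned}
&w\p_y\psi_\kappa+\p_w^2\psi_\kappa-w\p_w\psi_\kappa=\kappa\psi_\kappa,&&y>0,\ w\in\R,\\
&\psi_0(0,w)=-w,\qquad\psi_1(0,w)=1,&&w<0,
\end{aligned}\right.
\end{equation}
has a unique solution $\psi_\kappa\in C_b([0,\infty);L^2(|w|M_1dw))$ such that $\p_w\psi_\kappa$ and $\kappa\psi_\kappa$ belong to $L^2(M_1\,dw\,dy)$.
\end{proposition}

These functions are smooth for $y>0$ by hypoellipticity. The flux $\int w\psi_0M_1=\int\p_w\psi_0M_1$ is constant in $y$ and square integrable, so it vanishes. Testing \eqref{adj} with $w$ then shows that $c_*:=\int w^2\psi_0M_1$ is constant. The Gaussian Poincar\'e inequality gives
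\begin{equation}\label{psiL2}
\psi_0-c_*,\ \psi_1\in L^2\big((0,\infty);H^1(M_1dw)\big).
\end{equation}
For incoming data $g$ we define on $\p\Omega$
\begin{equation}\label{nb}
n_b=\int_{w>0}w\big(w+\psi_0(0,w)\big)\,g\,dv,\qquad
\sigma=\int_{w>0}w\big(1-\psi_1(0,w)\big)\,v_\tau\,g\,dv.
\end{equation}

The initial data $(f^{in},\rho^{in},m^{in})$ for $(f^\e,\rho^\e,\rho^\e u^\e)$ satisfy
\begin{equation}\label{data}
0\le f^{in}\in L^\infty,\quad(1+|v|^2)f^{in}\in L^1,\qquad 0\le\rho^{in}\in L^\gamma,\qquad |m^{in}|^2/\rho^{in}\in L^1,
\end{equation}
with $m^{in}=0$ on $\{\rho^{in}=0\}$. For the inflow we assume that, for some $\theta\in(0,\frac12)$ and an arbitrary constant $C_g$,
\begin{equation}\label{gass}
0\le g^\e\le C_g\,e^{\theta|v|^2/2}M(v),\qquad g^\e\rightharpoonup g\ \text{ weakly-$*$ in }L^\infty.
\end{equation}
This allows absorbing walls, bounded beams with compact velocity support, and Maxwellians with any drift and any temperature below twice that of the fluid.

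\begin{definition}\label{def}
A global weak solution of \eqref{VFP}--\eqref{BC} has the following properties for every $T$.

(i) We have $0\le f^\e\in L^\infty(Q_T\times\R^3)$, $(1+|v|^2)f^\e\in L^\infty_tL^1_{x,v}$, $\n_v\sqrt{f^\e}\in L^2$ and $|u^\e|^2f^\e\in L^1$. The kinetic equation holds in distributions, with initial value $f^{in}$ and incoming trace $g^\e$.

(ii) We have $u^\e\in L^2(0,T;\VV)$, and $0\le\rho^\e\in L^\infty_tL^\gamma_x$ is a renormalized solution of the continuity equation with datum $\rho^{in}$, for test functions that need not vanish on $\p\Omega$.

(iii) For all $\phi\in C_c^\infty([0,T)\times\overline\Omega)$ with values in $\VV$,
\begin{equation}\label{mom}
\int_{Q_T}\big(\rho^\e u^\e\cdot\p_t\phi+\rho^\e u^\e\otimes u^\e:\n\phi+P(\rho^\e)\dv\phi+F^\e\cdot\phi\big)+\int_\Omega m^{in}\cdot\phi(0)=\int_0^T\mathfrak a(u^\e,\phi).
\end{equation}

(iv) With $E^{in}$ the initial energy of the fluid, for a.e.\ $t$,
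\begin{equation}\label{fe}
E(\rho^\e,u^\e)(t)+\int_0^t\mathfrak a(u^\e,u^\e)\le E^{in}+\int_{Q_t}F^\e\cdot u^\e.
\end{equation}
\end{definition}

\begin{remark}
No bound in Definition \ref{def} is assumed to be uniform in $\e$. We take the solutions as given and do not repeat the construction of \cite{MV07}. At fixed $\e$, the bounds in (i) come from the maximum principle and the entropy dissipation. The fluid balance \eqref{fe} is inherited from the approximate solutions, because $\int vf\,dv$ is compact in $L^2_tL^{6/5}_x$ by velocity averaging and $\int f|u|^2$ is lower semicontinuous. None of this depends on the choice in \eqref{BC}.
\end{remark}

\begin{theorem}\label{main}
Assume \eqref{data} and \eqref{gass}, and let $(f^\e,u^\e,\rho^\e)$ be any global weak solutions of \eqref{VFP}--\eqref{BC}. There is $\e_0>0$ such that, for all $T$ and all $\e\le\e_0$,
\begin{equation}\label{bound}
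\operatorname*{ess\,sup}_{0<t<T}\Big[E(\rho^\e,u^\e)+\iint f^\e\Big(|v|^2+\log\Big(2+\frac{f^\e}M\Big)\Big)dv\,dx\Big]+\int_0^T\|u^\e\|_{H^1}^2dt\le C_T.
\end{equation}
Every sequence $\e\to0$ has a subsequence along which, for all $T$,
\[
f^\e\to nM\ \text{ in }L^1(Q_T\times\R^3),\qquad \rho^\e\to\rho\ \text{ in }L^\gamma(Q_T),\qquad u^\e\rightharpoonup u\ \text{ in }L^2(0,T;\VV).
\]
The limit is a global weak solution of \eqref{NSS} with the boundary conditions
\begin{equation}\label{limBC}
n=n_b,\qquad\text{and}\qquad
\begin{cases}u=0&\text{in case \textup{(D)}},\\
u\cdot\nu=0,\quad\big(\mathbb S(u)\nu+\alpha u\big)_\tau=\sigma&\text{in case \textup{(N)}}.\end{cases}
\end{equation}
More precisely, $E(\rho,u)\in L^\infty(0,T)$, $n\log(1+n)\in L^\infty_tL^1_x$ and $n\in L^1_tL^3_x$, and $(\rho,u)$ satisfies Definition \ref{def}\textup{(ii)}. The identity \eqref{mom} holds for $(\rho,u)$ with $\int_{Q_T}F^\e\cdot\phi$ replaced by
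\begin{equation}\label{limF}
\int_{Q_T}n\dv\phi+\int_{S_T}\sigma\cdot\phi .
\end{equation}
Finally, for all $\varphi\in C_c^\infty([0,T)\times\overline\Omega)$ vanishing on $\p\Omega$,
\begin{equation}\label{limn}
\int_{Q_T}n\,(\p_t\varphi+u\cdot\n\varphi+\Delta\varphi)+\iint f^{in}\varphi(0)\,dv\,dx=\int_{S_T}n_b\,\p_\nu\varphi.
\end{equation}
\end{theorem}

\begin{remark}
The stress $\sigma$ does not vanish in general. Let $g=M(v-U)$ with $U$ a bounded tangential field. Then $n_b=1$, because $\int w\psi_0(0,w)M_1=0$, and
\[
\sigma=\kappa_*U,\qquad\kappa_*=\int_0^\infty w\big(1-\psi_1(0,w)\big)M_1\,dw.
\]
Multiplying \eqref{adj} by $\psi_1$ gives $\int_0^\infty w\psi_1(0,w)^2M_1<\int_0^\infty wM_1$, so $\kappa_*>0$. Thus, in case (N), tangential injection drives a flow of order one, although the mass of the particles is negligible and their boundary density is constant.
\end{remark}

The layer itself can also be identified. The fluid has no effect on its profile.

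\begin{corollary}\label{layer}
Assume in addition that $g^\e\to g$ a.e. For a.e.\ $(t,x)\in S_T$, the Milne problem
\begin{equation}\label{milne}
w\p_yH=\LL H\quad(y>0),\qquad H(0,v)=g(t,x,v)/M(v)\quad(w>0)
\end{equation}
has exactly one solution with $|H|\lesssim e^{\theta|v|^2/2}$ and $\n_vH\in L^2(M\,dv\,dy)$. For every $L>0$,
\[
\lim_{\e\to0}\int_{S_T}\int_0^L\int_{|v|<L}\big|f^\e(t,x-\e y\nu,v)-H(t,x,y,v)M(v)\big|\,w^2\,dv\,dy\,dS\,dt=0.
\]
\end{corollary}

\begin{remark}
The results are qualitative. We claim neither a rate nor uniqueness of the weak limit. The questions raised in \cite{FQW} on large classical solutions and on the flowing regime are not settled here. The restriction $\gamma>\frac32$ enters only in Lemma \ref{fluid}.
\end{remark}

Section \ref{s2} derives \eqref{nb} formally. Section \ref{s3} contains the uniform estimates, and Section \ref{s4} proves Theorem \ref{main} and Corollary \ref{layer}. Two auxiliary lemmas are proved in the appendix.

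\section{Formal analysis}\label{s2}
This section only explains the formulas and is not used in the proofs.

\textbf{Step 1:} In the interior, matching powers of $\e$ gives $f^\e=\big(n+\e v\cdot(nu-\n n)+\cdots\big)M$. Hence $F^\e\to-\n n$, the particle flux tends to $nu-\n n$, and \eqref{NSS} follows.

\textbf{Step 2:} Near the wall, put $y=d/\e$ and $f^\e\approx HM$. The leading terms give \eqref{milne}, and $H$ should tend to the boundary value of $n$ as $y\to\infty$. If $w\p_y\Psi+\LL\Psi=0$, then $\av{wH\Psi}$ is independent of $y$. The solution $\Psi=y+w+\psi_0$ vanishes at $y=0$ for $w<0$, which is where $H$ is unknown. Comparing $y=0$ with $y=\infty$ gives $n=n_b$.

\textbf{Step 3:} The tangential force of the layer per unit area is $\int_0^\infty\av{v_\tau H}\,dy=\av{wv_\tau H}|_{y=0}$. The choice $\Psi=v_\tau\psi_1$ gives $\av{wv_\tau\psi_1H}=0$. Subtracting this identity removes the unknown values of $H$ and leaves $\sigma$.

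\section{Energy estimate}\label{s3}
We fix $T$. In this section the superscript $\e$ is omitted.

\subsection{The remainder system}
Set $h=f/M$ and $D=\e^{-1}\n_vh-hu$. Then
\begin{equation}\label{heq}
\p_th+\e^{-1}v\cdot\n_xh=-\e^{-1}\n_v^*D,\qquad F=\av D.
\end{equation}
By Definition \ref{def}, $|D|^2/h\in L^1_M$ for each fixed $\e$.

All integrations by parts rest on the following form of Mischler's trace theorem \cite[Section 4]{Mi}. In its statement, ``loc'' refers to bounded subsets of $Q_T\times\R^3$.

\begin{lemma}\label{green}
Let $r\in L^\infty_{loc}$, with $\n_vr\in L^2_{loc}$, solve
\begin{equation}\label{req}
\p_tr+\e^{-1}v\cdot\n_xr=-\e^{-1}\n_v^*X+B,
\end{equation}
where $X\in L^2_{loc}$ and $B,\ \n_v^*(X-\e^{-1}\n_vr)\in L^1_{loc}$. Then $r$ has locally bounded traces at each time and on $S_T\times\R^3$. For $\beta\in C^2(\R)$ and $\varphi\in C_c^\infty([0,T]\times\overline\Omega\times\R^3)$,
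\begin{multline}\label{G}
\Big[\int_\Omega\av{\beta(r)\varphi}\Big]_0^t+\frac1\e\int_{S_t}\av{(v\cdot\nu)\beta(r)\varphi}\\
=\int_{Q_t}\Big\langle\beta(r)\Big(\p_t\varphi+\frac1\e v\cdot\n_x\varphi\Big)-\frac1\e X\cdot\n_v\big(\beta'(r)\varphi\big)+\beta'(r)\varphi B\Big\rangle.
\end{multline}
\end{lemma}

The layer will be carried by the solution $k\ge0$ of the linear problem without fluid motion,
\begin{equation}\label{keq}
\p_tk+\e^{-1}v\cdot\n_xk=\e^{-2}\LL k,\qquad k|_{t=0}=0,\qquad k=g^\e/M\ \text{ on }\p\Omega\text{ for }w>0.
\end{equation}
This solution exists, with $kM\in L^\infty_t(L^1\cap L^\infty)$ and $\n_v(kM)\in L^2$; see \cite{Ca,MV07}. We put $Y=\e^{-1}\n_vk$.

\begin{lemma}\label{lin}
There is $\e_0>0$ such that, for $\e\le\e_0$ and $\Omega'\Subset\Omega$,
\begin{gather}
0\le k\lesssim e^{\theta|v|^2/2}\quad\text{in }Q_T\times\R^3\text{ and on }S_T\times\R^3,\label{k1}\\
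\e\int_{Q_T}\av{|Y|^2}\lesssim1,\qquad\int_0^T\!\!\int_{\Omega'}\av{|Y|^2}\le C(\Omega'),\label{k2}\\
\Big|\int_\Omega\av{Y}(t)\cdot\phi\,dx\Big|\lesssim\|\phi\|_{W^{1,1}(\Omega)}\quad\text{for a.e. }t\le T\text{ and all }\phi\in W^{1,1}(\Omega)^3.\label{k3}
\end{gather}
\end{lemma}

The proof is in Appendix \ref{app}. Since $\theta<\frac12$, all the moments $\av{|v|^Nk^2}$ are bounded uniformly in $(\e,t,x)$. Let $K_0$ be such a bound for $\av{k^2}$.

Set $\eta=c_0/8$. Choose $\chi\in C^\infty(\overline\Omega;[0,1])$ equal to $1$ near $\p\Omega$ and supported in $\{d<d_0\}$, with support so thin that
\begin{equation}\label{chi}
\frac{2K_0}\eta\int_\Omega\chi^2|u|^2\le\frac{2K_0}\eta|\supp\chi|^{2/3}\|u\|_{L^6}^2\le\frac{c_0}4\|u\|_{H^1}^2\qquad\text{for all }u\in H^1.
\end{equation}
Neither $\eta$ nor $\chi$ depends on $\e$. The remainder and its flux in velocity are
\[
z=h-\chi k,\qquad Z=D-\chi Y.
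\]
Since $k\,v\cdot\n\chi=\n_v^*(k\n\chi)+\e Y\cdot\n\chi$, they satisfy
\begin{equation}\label{zeq}
\left\{\begin{aligned}
&\p_tz+\e^{-1}v\cdot\n_xz=-\e^{-1}\n_v^*(Z+k\n\chi)-Y\cdot\n\chi,\\
&\e^{-1}\n_vz=Z+hu,\qquad F=\av Z+\chi\av Y,\\
&z|_{t=0}=f^{in}/M,\qquad z=0\ \text{ on }\p\Omega\text{ for }w>0.
\end{aligned}\right.
\end{equation}

\subsection{Energy and dissipation functionals}
The remainder has no sign, so we use the even convex function
\[
\Phi(z)=(|z|+\eta)\log(1+|z|/\eta)-|z|,\qquad\Phi''(z)=\frac1q,\qquad q:=|z|+\eta.
\]
It satisfies $\Phi(0)=\Phi'(0)=0$ and $(\Phi')^2\le2\Phi/\eta$. Define
\begin{align*}
\mathcal E(t)&=E(\rho,u)+\int_\Omega\av{\Phi(z)},\\
\mathcal D(t)&=\frac{c_0}4\|u\|_{H^1}^2+\frac12\int_\Omega\Big\langle\frac{|Z|^2}q\Big\rangle+\frac1\e\int_{\p\Omega}\av{(v\cdot\nu)_+\Phi(z)}.
\end{align*}

\begin{proposition}\label{apriori}
For $\e\le\e_0$ and a.e.\ $t<T$, we have $\mathcal E(t)+\int_0^t\mathcal D\le C_T$.
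\end{proposition}

\subsection{Proof of the total energy estimate}
\textbf{Step 1:} Apply \eqref{G} to \eqref{zeq} with $\beta=\Phi$ and $\varphi=\vartheta_R(v)$. There is no contribution from the incoming boundary. The integrand on the right is
\[
\vartheta_R\,\mathcal I-\e^{-1}\Phi'(z)(Z+k\n\chi)\cdot\n\vartheta_R,
\]
where
\begin{align*}
\mathcal I&=-\frac1q(Z+hu)\cdot(Z+k\n\chi)-\Phi'(z)Y\cdot\n\chi\\
&=-\frac{|Z|^2}q-u\cdot Z+\frac{q-h}q\,u\cdot Z-\frac kq\,Z\cdot\n\chi-\frac{hk}q\,u\cdot\n\chi-\Phi'(z)Y\cdot\n\chi.
\end{align*}
The key point is that
\begin{equation}\label{key}
q\ge\eta,\qquad|q-h|\le\eta+\chi k,\qquad h/q\le1+k/\eta,
\end{equation}
however large $h$ is. Young's inequality therefore gives $\mathcal I\le-\frac{|Z|^2}{2q}-u\cdot Z+\mathcal R$, with
\[
\mathcal R=\Big(2\eta+\frac{2\chi^2k^2}\eta\Big)|u|^2+\Big(k+\frac{k^2}\eta\Big)|\n\chi||u|+\Big(\frac{k^2}\eta+|Y|^2\Big)|\n\chi|^2+\frac2\eta\Phi(z).
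\]

\textbf{Step 2:} Let $R\to\infty$ at fixed $\e$. Since $f$ is bounded, $|\Phi'(z)|\le C_\e(1+|v|^2)$. In particular $\mathcal E\in L^\infty(0,T)$. By Definition \ref{def}(i), \eqref{k2} and the Cauchy-Schwarz inequality, both $|v||Z|$ and $|u||Z|$ belong to $L^1_M$. The term containing $\n\vartheta_R$ is at most $C_\e\int_{Q_T}\av{|v|(|Z|+k)\mathbf 1_{|v|>R}}$, which tends to zero. By Fatou's lemma,
\begin{multline}\label{kin}
\int_\Omega\av{\Phi(z)}(t)+\frac12\int_{Q_t}\Big\langle\frac{|Z|^2}q\Big\rangle+\frac1\e\int_{S_t}\av{(v\cdot\nu)_+\Phi(z)}\\
\le\int_\Omega\av{\Phi(f^{in}/M)}-\int_{Q_t}u\cdot\av Z+\int_{Q_t}\av{\mathcal R}.
\end{multline}
The first term on the right is finite by \eqref{data}.

\textbf{Step 3:} Add \eqref{fe} to \eqref{kin}. The terms $u\cdot\av Z$ cancel. What remains of the work of the drag force is $\int_\Omega\chi u\cdot\av Y$, which is $\lesssim\|u\|_{H^1}$ by \eqref{k3}. By \eqref{chi} and the choice of $\eta$,
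\[
\int_\Omega\av{\mathcal R}\le\frac{c_0}2\|u\|_{H^1}^2+C\Big(1+\|u\|_{H^1}+\mathcal E+\int_{\supp\n\chi}\av{|Y|^2}\Big).
\]
Since $\supp\n\chi\Subset\Omega$, the last integral is bounded in $L^1(0,T)$ by \eqref{k2}. Hence $\mathcal E(t)+\int_0^t\mathcal D\le C+C\int_0^t\mathcal E$, and Gronwall's lemma proves Proposition \ref{apriori}.\qed

\medskip
We record the consequences. Since $h\le|z|+k$ and $\frac14|v|^2h\le h\log(2+h)+e^{|v|^2/4}$, we obtain \eqref{bound}. Thus $h$, $z$ and $q$ are uniformly integrable in $L^1_M$. So is $Z=\sqrt q\cdot Z/\sqrt q$. For every $s>0$ we have $|z|\le s+C(s)\Phi(z)$, and the boundary term in $\mathcal D$ gives
\begin{equation}\label{out}
\int_{S_T}\av{|v\cdot\nu||z|}\to0\qquad\text{as }\e\to0.
\end{equation}
Finally, put
\[
n=\av h,\qquad W=\av{|D|},\qquad \mathfrak e=\Big\langle\frac{|D|^2}{1+h+k}\Big\rangle.
\]
Since $q\le1+h+k$, we have $\mathfrak e\le2\av{|Z|^2/q}+2\av{|Y|^2}$. Therefore
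\begin{equation}\label{loc}
\int_0^T\!\!\int_{\Omega'}\mathfrak e\le C(\Omega')\quad(\Omega'\Subset\Omega),\qquad|F|\le W\lesssim\sqrt{\mathfrak e\,(1+n)}.
\end{equation}

\subsection{Interaction estimate for the particles}
Let $\GG=\{(t,x)\in Q_T:\e W\le n\}$.

\begin{lemma}\label{var}
For a.e.\ $(t,x)\in\GG$ and all $v'\in\R^3$, we have $\int(v-v')\otimes(v-v')f\,dv\ge\frac n{192}I$.
\end{lemma}
\begin{proof}
Fix a unit vector $\xi$, and let $p(s)$ be the density of $s=(v-\e u)\cdot\xi$ under $f\,dv$. Thus $\int p=n$. From $\n_vf+(v-\e u)f=\e MD$ we get $\|p'+sp\|_{L^1}\le\e W\le n$. Integrating this equation from $0$ gives $|p(s)-p(0)e^{-s^2/2}|\le n$. Integration over $[-1,1]$ yields $p(0)\le3n$, so $p\le4n$. A probability density bounded by $4$ has variance at least $1/192$.
\end{proof}

\begin{lemma}\label{inter}
Let $0\le\zeta\in C_c^\infty(\Omega)$ and $0<\delta<1$, and put $\omega_\delta(t)=\sup_x\int_{\Omega\cap B_{2\delta}(x)}n$. Then
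\begin{equation}\label{mor}
\int_0^T\!\!\iint_{|x-x'|<\delta}\frac{(\zeta n\mathbf 1_\GG)(t,x)\,(\zeta n)(t,x')}{|x-x'|}\le C(\zeta)\Big(\e+\frac1\delta\|\omega_\delta\|_{L^1(0,T)}+\|\omega_\delta\|_{L^2(0,T)}\Big).
\end{equation}
\end{lemma}
\begin{proof}
With $j=\av{vh}$, the moments of \eqref{heq} satisfy
\[
\e\p_tn+\dv j=0,\qquad\e\p_tj+\dv\av{v\otimes v\,h}=-F
\]
in $Q_T$. For $0<s<\delta$ let $b(\xi)=(|\xi|^2+s^2)^{1/2}$, and set
\[
a(x,x')=\zeta(x)\zeta(x')\,(\vartheta_\delta b)(x-x'),\qquad\mathcal M(t)=\iint j(x)\cdot\n_xa\;n(x')\,dx\,dx'.
\]
We have $|\n_xa|\lesssim1$, so $\mathcal M$ is bounded by \eqref{bound}. The kernel $a$ is smooth, symmetric and compactly supported. Hence
\begin{equation}\label{vir}
\e\mathcal M'=\frac12\int(v\cdot\n_x+v'\cdot\n_{x'})^2a\;f(x,v)f(x',v')-\iint F(x)\cdot\n_xa\;n(x'),
\end{equation}
where the first integral is over $(x,v,x',v')$. Separating the term in which both derivatives fall on $b$, we find
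\[
(v\cdot\n_x+v'\cdot\n_{x'})^2a\ge\zeta(x)\zeta(x')\,\vartheta_\delta\n^2b:(v-v')\otimes(v-v')-\frac C\delta\big(|v|^2+|v'|^2\big)\mathbf 1_{|x-x'|\le2\delta}.
\]
The last term contributes at most $C\omega_\delta/\delta$ to \eqref{vir}. Since $\n^2b\ge0$ and $\Delta b\ge2/b$, Lemma \ref{var} shows that the first term contributes at least
\[
c\iint_{|x-x'|<\delta}\frac{(\zeta n\mathbf 1_\GG)(x)\,(\zeta n)(x')}{b(x-x')}.
\]
The force term is at most $C\omega_\delta\|F\|_{L^1(\supp\zeta)}$, and this norm of $F$ is bounded in $L^2(0,T)$ by \eqref{loc}. Integrate in time and let $s\to0$.
\end{proof}

\section{Proof of main results}\label{s4}
We now restore the superscript $\e$. It suffices to work on a fixed interval $(0,T)$ and then extract a diagonal sequence. Subsequences are not relabeled.

\subsection{Proof of Theorem \ref{main}}
The bound \eqref{bound} has been proved, and we may assume that $u^\e\rightharpoonup u$ in $L^2(0,T;\VV)$. The next lemma is proved in Appendix \ref{app}.

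\begin{lemma}\label{comp}
Let $r^\e$ be uniformly bounded solutions of \eqref{req}. Suppose that, on $(0,T)\times\Omega'\times\R^3$ for each $\Omega'\Subset\Omega$, the functions $X^\e$ and $\e^{-1}\n_vr^\e$ are bounded in $L^2_M$ and $B^\e$ is bounded in $L^1_M$. Then a subsequence of $r^\e$ converges a.e.\ to a function of $(t,x)$.
\end{lemma}

We first treat the particle distribution.

\begin{lemma}\label{strong}
There are functions $k_0\in L^\infty(Q_T)$ and $z_0\in L^1(Q_T)$ such that $k^\e\to k_0$ in $L^2_M$ and $z^\e\to z_0$ in $L^1_M$. In particular, $f^\e\to nM$ in $L^1$, with $n=z_0+\chi k_0$. Moreover, $n\in L^1(0,T;L^3(\Omega))$ and
\begin{equation}\label{z0}
z_0\in L^1(0,T;W^{1,1}_0(\Omega)),\qquad\av{Z^\e}\rightharpoonup-\n z_0-k_0\n\chi\ \text{ in }L^1(Q_T).
\end{equation}
\end{lemma}
\begin{proof}
Let $\beta=\arctan$. By \eqref{G}, the function $\beta(z^\e)$ solves \eqref{req} with
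\[
X^\e=\beta'(z^\e)(Z^\e+k^\e\n\chi),\qquad
B^\e=-\beta''(z^\e)(Z^\e+h^\e u^\e)\cdot(Z^\e+k^\e\n\chi)-\beta'(z^\e)Y^\e\cdot\n\chi.
\]
We have $|\beta'(z^\e)|+|\beta''(z^\e)|\lesssim(q^\e)^{-2}$. By \eqref{key} and Proposition \ref{apriori}, the quotients $(Z^\e+h^\e u^\e)/q^\e$ and $(Z^\e+k^\e\n\chi)/q^\e$ are bounded in $L^2_M$. So Lemma \ref{comp} applies to $\beta(z^\e)$. By \eqref{k2}, it also applies to $\beta(k^\e)$. Uniform integrability and \eqref{k1} turn a.e.\ convergence into the stated strong convergence.

By the Dunford-Pettis theorem, $Z^\e\rightharpoonup Z_0$ in $L^1_M$. Let $\phi\in C_c^\infty((0,T)\times\overline\Omega)^3$, with no boundary condition, and test \eqref{zeq} with $\e\vartheta_R(v)\,v\cdot\phi$. The boundary term tends to zero by \eqref{out}. Letting $\e\to0$ and then $R\to\infty$, we obtain
\[
\int_{Q_T}z_0\dv\phi=\int_{Q_T}\big(\av{Z_0}+k_0\n\chi\big)\cdot\phi.
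\]
This is \eqref{z0}, including the zero trace.

Finally, $\av{Z^\e}/\sqrt{1+n^\e}$ is bounded in $L^2(Q_T)$, and $\sqrt{1+n^\e}$ converges strongly in $L^2(Q_T)$. Hence $\av{Z_0}/\sqrt{1+n}\in L^2$. Since $k_0$ is bounded, it follows that $\sqrt{1+|z_0|}\in L^2_tH^1_x\subset L^2_tL^6_x$.
\end{proof}

The boundary conditions can now be read off from the linear problem.

\begin{lemma}\label{bdry}
Let $\varphi$ and $\phi$ be test functions as in \eqref{limn} and \eqref{mom}. Then
\begin{gather}
\int_{Q_T}k_0(\p_t\varphi+\Delta\varphi)=\int_{S_T}n_b\,\p_\nu\varphi,\label{b1}\\
\lim_{\e\to0}\int_{Q_T}\av{Y^\e}\cdot\phi=\int_{Q_T}k_0\dv\phi+\int_{S_T}\sigma\cdot\phi.\label{b2}
\end{gather}
\end{lemma}
\begin{proof}
Let $\mathcal T=\p_t+\e^{-1}v\cdot\n_x+\e^{-2}\LL$. For a smooth function $\Psi$ vanishing at $t=T$, formula \eqref{G} gives
\begin{equation}\label{dual}
\int_{Q_T}\av{k^\e\mathcal T\Psi}+\frac1\e\int_{S_T}\av{wk^\e\Psi}=0.
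\end{equation}
The two functions $\Psi$ used below satisfy $\Psi,\n_v\Psi\in L^2_M$, so the velocity cutoff can be removed by Lemma \ref{lin}.

Fix $s>0$. Below, $\psi_\kappa$ is evaluated at $(s+d/\e,w)$, which makes it smooth up to $\p\Omega$. By \eqref{psiL2}, on $\supp\chi$,
\begin{equation}\label{small}
\|\psi_0-c_*\|_{L^2_M}+\|\psi_1\|_{L^2_M}+\|\p_w\psi_0\|_{L^2_M}+\|\p_w\psi_1\|_{L^2_M}\lesssim\sqrt\e.
\end{equation}

\textbf{Step 1:} Take $\Psi=\varphi+\e v\cdot\n\varphi+\e a\psi_0$, where $a=\chi\n\varphi\cdot\n d$. By \eqref{adj}, the singular terms cancel and
\[
\mathcal T\Psi=\p_t\varphi+v\otimes v:\n^2\varphi+(v\cdot\n a)\psi_0+a\,(v\otimes v:\n^2d)\,\p_w\psi_0+\e\p_t(v\cdot\n\varphi+a\psi_0).
\]
By \eqref{k1}, \eqref{small} and $\av{vk_0}=0$, the first integral in \eqref{dual} tends to the left side of \eqref{b1}.

On the wall, $\Psi=-\e\,\p_\nu\varphi\,(w+\psi_0(s,w))$. By \eqref{k1} and the continuity in Proposition \ref{half}, replacing $s$ by $0$ causes an error that tends to zero with $s$, uniformly in $\e$. At $s=0$ the factor $w+\psi_0$ vanishes for $w<0$, while $k^\e M=g^\e$ for $w>0$. Letting $\e\to0$ and then $s\to0$ proves \eqref{b1}.

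\textbf{Step 2:} Let $\tilde\phi=\chi\big(\phi-(\phi\cdot\n d)\n d\big)$ and take $\Psi=\e v\cdot\phi-\e(v\cdot\tilde\phi)\psi_1$. Since $\tilde\phi\cdot\n d=0$, we have $\LL[(v\cdot\tilde\phi)\psi_1]=(v\cdot\tilde\phi)(\LL\psi_1-\psi_1)$. Thus \eqref{adj} gives
\[
\mathcal T\Psi=-\e^{-1}v\cdot\phi+v\otimes v:\n\phi-(v\otimes v:\n\tilde\phi)\psi_1-(v\cdot\tilde\phi)(v\otimes v:\n^2d)\,\p_w\psi_1+\p_t\Psi.
\]
The last three terms contribute $O(\sqrt\e)$ to \eqref{dual}, and $\e^{-1}\av{vk^\e}=\av{Y^\e}$. On the wall $\tilde\phi=\phi$, so $\Psi=\e(v_\tau\cdot\phi)(1-\psi_1(s,w))$. We conclude as in Step 1.
\end{proof}

Combining \eqref{z0} with \eqref{b2}, applied to $\chi\phi$, we find
\begin{equation}\label{Flim}
\lim_{\e\to0}\int_{Q_T}F^\e\cdot\phi=\int_{Q_T}n\dv\phi+\int_{S_T}\sigma\cdot\phi.
\end{equation}
By \eqref{k2} and \eqref{b2}, we also have $\av{Y^\e}\rightharpoonup-\n k_0$ in $L^2((0,T)\times\Omega')$ for $\Omega'\Subset\Omega$. Consequently $F^\e\rightharpoonup-\n n$ in $L^1((0,T)\times\Omega')$.

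\begin{lemma}\label{smol}
The limit satisfies \eqref{limn}.
\end{lemma}
\begin{proof}
Note that $n\in L^\infty_tL^1_x\cap L^1_tL^3_x\subset L^4_tL^{6/5}_x$, so $nu\in L^1(Q_T)$.

\textbf{Step 1: large densities on $\GG^\e$.}
Fix $0\le\zeta\in C_c^\infty(\Omega)$. The functions $\omega_\delta^\e$ of Lemma \ref{inter} are uniformly bounded, and
\[
\omega^\e_\delta(t)\le\|n^\e(t)-n(t)\|_{L^1}+C\delta^2\|n(t)\|_{L^3}.
\]
Hence the right side of \eqref{mor} has upper limit at most $C\delta$ as $\e\to0$.

Let $N^\e_K=\zeta n^\e\mathbf 1_{\GG^\e\cap\{n^\e>K\}}$ for $K\ge2$. By \eqref{bound} and Jensen's inequality, $\|N_K^\e(t)\|_{L^1}\lesssim1/\log K$. Splitting the Newtonian energy at $|x-x'|=\delta$, we get
\[
\limsup_{\e\to0}\int_0^T\|N^\e_K\|^2_{\dot H^{-1}(\R^3)}\,dt\lesssim\delta+\frac1{\delta(\log K)^2}.
\]
Take $\delta=1/\log K$ with $K$ large. Since $|u^\e|$ has an extension that is bounded in $L^2_tH^1(\R^3)$,
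\begin{equation}\label{tail}
\lim_{K\to\infty}\limsup_{\e\to0}\int_{Q_T}N^\e_K\,|u^\e|=0.
\end{equation}

\textbf{Step 2: truncation in velocity.}
In Steps 2 and 3, norms and integrals are taken over $(0,T)\times\Omega'$ with $\Omega'\Subset\Omega$. Choose $R=\e^{-2/3}$, so that $\e R\to0$ and $\e R^2\to\infty$. Testing \eqref{heq} with $\vartheta_R$ gives
\begin{equation}\label{trunc}
\p_t\av{\vartheta_Rh^\e}+\dv J^\e=-\e^{-1}\av{D^\e\cdot\n\vartheta_R},
\end{equation}
where
\begin{equation}\label{J}
J^\e=\e^{-1}\av{v\vartheta_Rh^\e}=\av{\vartheta_RD^\e}+\av{\vartheta_Rh^\e}u^\e+\e^{-1}\av{h^\e\n\vartheta_R}.
\end{equation}
The second moments are bounded, so \eqref{loc} gives
\[
\big\|\av{(1+h^\e+k^\e)\mathbf 1_{|v|>R}}\big\|_{L^1}\lesssim R^{-2},\qquad\big\|\av{|D^\e|\mathbf 1_{|v|>R}}\big\|_{L^1}\lesssim R^{-1}.
\]
Therefore the right side of \eqref{trunc} and the last term of \eqref{J} tend to zero in $L^1$. Also $\av{\vartheta_Rh^\e}\to n$ and $\av{\vartheta_RD^\e}-F^\e\to0$ in $L^1$.

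\textbf{Step 3: the flux.}
Let $\BB^\e=\{n^\e>1\}\setminus\GG^\e$. On this set $n^\e<\e W^\e\lesssim\e\sqrt{\mathfrak e^\e n^\e}$, that is, $n^\e\lesssim\e^2\mathfrak e^\e$. Using the first expression in \eqref{J}, we obtain
\[
|\BB^\e|\le\int_{\BB^\e}n^\e\lesssim\e^2,\qquad\int_{\BB^\e}|J^\e|\le\frac{2R}\e\int_{\BB^\e}n^\e\lesssim\e R,\qquad\int_{\BB^\e}W^\e\lesssim\e.
\]
Thus
\[
J^\e=F^\e+\mathbf 1_{(\BB^\e)^c}\av{\vartheta_Rh^\e}u^\e+o(1)\qquad\text{in }L^1.
\]
Let $K\ge2$ satisfy $|\{n=K\}|=0$. The coefficient of $u^\e$, restricted to $\{n^\e\le K\}$, tends to $n\mathbf 1_{n\le K}$ in $L^2$. The set $\{n^\e>K\}\setminus\BB^\e$ lies in $\GG^\e$, where \eqref{tail} applies. Letting $K\to\infty$, we find that $J^\e\rightharpoonup nu-\n n$ against bounded test functions. Hence $\p_tn+\dv(nu-\n n)=0$ in $Q_T$, with initial value $\int f^{in}dv$.

\textbf{Step 4: the boundary value.}
The function $\tilde n=n-k_0=z_0-(1-\chi)k_0$ belongs to $L^1(0,T;W_0^{1,1}(\Omega))$. By Step 3 and \eqref{b1}, it solves $\p_t\tilde n+\dv(nu-\n\tilde n)=0$ with initial value $\int f^{in}dv$. The flux is integrable on all of $Q_T$, so every smooth $\varphi$ vanishing on $\p\Omega$ is an admissible test function. Since $\tilde n$ has zero trace, $-\int\n\tilde n\cdot\n\varphi=\int\tilde n\Delta\varphi$. Adding \eqref{b1} gives \eqref{limn}.
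\end{proof}

It remains to treat the fluid.

\begin{lemma}\label{fluid}
Along a subsequence, $\rho^\e\to\rho$ in $L^\gamma(Q_T)$, while $\rho^\e u^\e\rightharpoonup\rho u$ and $\rho^\e u^\e\otimes u^\e\rightharpoonup\rho u\otimes u$ in $L^1(Q_T)$. The pair $(\rho,u)$ satisfies Definition \ref{def}\textup{(ii)}.
\end{lemma}
\begin{proof}
Given \eqref{bound} and $\gamma>\frac32$, this is the compactness argument of \cite{L,FNP}; see \cite[Chapter 3]{FN} for slip conditions. Only the force is nonstandard. It enters at three places, which we check. By \eqref{k3} and Proposition \ref{apriori},
\begin{equation}\label{Fb}
\Big|\int_\Omega F^\e\cdot\phi\Big|\le\|\av{Z^\e}\|_{L^1(\Omega)}\|\phi\|_{L^\infty}+C\|\phi\|_{W^{1,1}},\qquad\|\av{Z^\e}\|_{L^2_tL^1_x}\lesssim1.
\end{equation}

(a) \emph{Time compactness of the momentum.} By \eqref{mom} and \eqref{Fb}, the functions $t\mapsto\int\rho^\e u^\e\cdot\phi$ are equicontinuous for $\phi\in C_c^\infty(\Omega)$. Hence $\rho^\e u^\e\to\rho u$ in $C_{weak}([0,T];L^{2\gamma/(\gamma+1)})$. Since $2\gamma/(\gamma+1)>6/5$, the convective term converges.

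(b) \emph{The pressure estimate.} The multiplier is the Bogovskii operator applied to $(\rho^\e)^s$ minus its mean. We take $0<s<\min\{\frac{2\gamma}3-1,\frac\gamma3\}$. The multiplier is then bounded in $L^\infty_tW^{1,\gamma/s}_0\subset L^\infty_{t,x}$, so its pairing with $F^\e$ is bounded by \eqref{Fb}. Thus $\rho^\e$ is bounded in $L^{\gamma+s}(Q_T)$.

(c) \emph{The effective viscous flux.} The multiplier is $\zeta\n\Delta^{-1}[\mathbf 1_\Omega T_m(\rho^\e)]$, where $\zeta\in C_c^\infty(Q_T)$ and $T_m$ is the usual smooth truncation. The truncated densities converge in $C_{weak}([0,T];L^p)$ for all $p<\infty$, so the multipliers converge uniformly. Since $F^\e$ converges weakly in $L^1(\supp\zeta)$, the force term passes to the limit. With bars denoting weak limits, we obtain as usual
\[
\overline{P(\rho)T_m(\rho)}-\overline{P(\rho)}\;\overline{T_m(\rho)}=(2\mu+\lambda)\big(\overline{T_m(\rho)\dv u}-\overline{T_m(\rho)}\dv u\big).
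\]

The remaining steps use only this identity, the uniform bounds and the continuity equation. They bound the oscillation defect measure, show that the limit is renormalized, and give $\rho^\e\to\rho$ in $L^1$. By (b), the convergence holds in $L^\gamma$.
\end{proof}

Lemma \ref{fluid} and \eqref{Flim} allow us to pass to the limit in \eqref{mom}, with the force \eqref{limF}. The bounds on the limit follow from \eqref{bound}, lower semicontinuity and Lemma \ref{strong}. Together with Lemma \ref{smol}, this proves Theorem \ref{main}.\qed

\subsection{Proof of Corollary \ref{layer}}
\textbf{Step 1: the remainder vanishes in the layer.}
Let $\varpi\in C_c^\infty([0,\infty))$ be nonincreasing, with $\varpi'=-1$ on $[0,L]$. Apply \eqref{G} to \eqref{zeq} with $\beta(z)=\sqrt{1+z^2}-1$ and $\varphi=\e\varpi(d/\e)\,w\,\vartheta_L(v)$. The derivative of $\varpi$ produces the term
\[
\frac1\e\int_{Q_T}\varpi'(d/\e)\av{w^2\vartheta_L\beta(z^\e)}.
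\]
All other terms tend to zero. For the wall term this is \eqref{out}. The terms at $t=0$ and $t=T$ are $O(\e)$. So is the term containing $\beta''$, by the bounds in the proof of Lemma \ref{strong}. The rest is at most $C\int_{\{d\le C\e\}}\av{|z^\e|+|Z^\e|}$, which tends to zero by uniform integrability. Since $|z|\le s+C(s)\beta(z)$ for all $s>0$, and $\chi=1$ near the wall, we may replace $f^\e$ by $k^\e M$ in the corollary.

\textbf{Step 2: the weak limit.}
Let $H^\e(t,x,y,v)=k^\e(t,x-\e y\nu,v)$ for $(t,x)\in S_T$ and $y<d_0/\e$. By Lemma \ref{lin}, $H^\e\lesssim e^{\theta|v|^2/2}$ and $\n_vH^\e$ is bounded in $L^2(M\,dv\,dy\,dS\,dt)$. In these coordinates, \eqref{G} gives, for $\beta(r)=r$ or $r^2$ and for $\varphi\in C_c^\infty(S_T\times[0,\infty)\times\R^3)$,
\begin{equation}\label{blow}
\int_{S_T}\int_0^\infty\big\langle\beta(H^\e)(w\p_y+\LL)\varphi-\beta''(H^\e)|\n_vH^\e|^2\varphi\big\rangle\,dy+\int_{S_T}\av{w\beta(H^\e)\varphi}\big|_{y=0}=O(\e).
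\end{equation}
Taking $\beta(r)=r$, we see that every weak limit $H$ solves \eqref{milne} in the stated class.

Such a solution is unique. Indeed, the difference $\hat H$ of two solutions satisfies
\[
\int_0^\infty\av{w\hat H^2}\varpi'\,dy=2\int_0^\infty\av{|\n_v\hat H|^2}\varpi\,dy+\varpi(0)\av{|w|\hat H^2}\big|_{y=0}
\]
for all $\varpi\in C_c^\infty([0,\infty))$. The function $\av{w\hat H^2}=2\av{\hat H\,\n d\cdot\n_v\hat H}$ lies in $L^2(0,\infty)$. If we dilate a cutoff $\varpi$ so that it tends to $1$, the left side tends to zero. Hence $\n_v\hat H$ and the trace of $\hat H$ vanish, and $\hat H=0$.

\textbf{Step 3: strong convergence.}
Let $V\ge0$ be a weak limit of $(H^\e)^2-H^2$, and let $V_0\ge0$ be the corresponding limit for the traces. Since $g^\e\to g$ a.e., we have $V_0=0$ for $w>0$. Pass to the limit in \eqref{blow} with $\beta(r)=r^2$, and subtract the same identity for $H$. By weak lower semicontinuity, there is a measure $\mathfrak m\ge0$ such that
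\begin{equation}\label{V}
\int_{S_T}\int_0^\infty\av{V(w\p_y+\LL)\varphi}\,dy=\int\varphi\,d\mathfrak m+\int_{S_T}\av{|w|V_0\varphi}\big|_{y=0}.
\end{equation}
Since $V\lesssim e^{\theta|v|^2}$, the cutoffs in $t$ and $v$ can be removed in the choices below. As in Step 2, the function $y\mapsto\int_{S_T}\av{wV}$ lies in $L^2(0,\infty)$. Taking dilated cutoffs $\varphi=\varpi(y)$ shows that $\mathfrak m=0$ and $V_0=0$. Then \eqref{V} with $\varphi=\varpi(y)$ arbitrary gives $\int_{S_T}\av{wV}=0$. Finally, $\varphi=w\varpi(y)$ gives $\int_{S_T}\av{w^2V}=0$. Thus $V=0$ and $H^\e\to H$ in $L^2_{loc}$, which completes the proof.\qed

\appendix
\section{Proof of Lemmas \ref{lin} and \ref{comp}}\label{app}

\begin{proof}[Proof of Lemma \ref{lin}]
Put $\Theta=e^{\theta|v|^2/2}$ and
\[
\Xi=e^{-d/\e}\big(\Theta-K_1e^{w}\big)+K_2(1+t).
\]
A direct computation gives
\begin{multline*}
(\e^2\p_t+\e v\cdot\n_x-\LL)\Xi=\e^2K_2\\
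+e^{-d/\e}\Big[\big(\theta(1-\theta)|v|^2-w-3\theta\big)\Theta+K_1\big(|\n d|^2-\e\,v\otimes v:\n^2d\big)e^{w}\Big].
\end{multline*}
Since $|w|\le|v|$, we can choose $K_1$ so that $(\theta(1-\theta)|v|^2-w-3\theta)\Theta+K_1e^w\ge\Theta$ for all $(x,v)$. Next choose $\e_0\le1$ so that $\e_0K_1|\n^2d||v|^2e^{|v|}\le\Theta$. The bracket is then nonnegative on $\{d<d_0\}$, where $|\n d|=1$. Elsewhere it is bounded below, and $e^{-d/\e}\lesssim\e^2$. Thus, for $K_2$ large, $\Xi$ is a nonnegative supersolution and $\Xi\ge\Theta/2$ on $\p\Omega$.

Apply \eqref{G} to $r=k-2C_g\Xi$ with $\varphi=\vartheta_R$. Take $\beta$ convex, zero on $(-\infty,0]$ and positive on $(0,\infty)$, with $\beta'\le1$. Then
\[
\int_\Omega\av{\beta(r)\vartheta_R}(t)\le\e^{-2}\int_{Q_t}\av{\beta(r)\LL\vartheta_R}.
\]
The right side tends to zero as $R\to\infty$, because $r\in L^1_M$ and $|\LL\vartheta_R|\lesssim\mathbf 1_{|v|>R}$. Hence $r\le0$, and by \eqref{G} the same holds for its trace. This proves \eqref{k1}, which allows us to remove the velocity cutoffs below.

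Formula \eqref{G} with $\beta(k)=k^2$ and $\varphi=1$ gives the first bound in \eqref{k2}. With $\varphi=\zeta^2$, where $\zeta\in C_c^\infty(\Omega)$, it gives
\[
\int_{Q_T}\zeta^2\av{|Y|^2}\le\frac1\e\int_{Q_T}\zeta\n\zeta\cdot\av{vk^2}=2\int_{Q_T}\zeta\n\zeta\cdot\av{kY}.
\]
The second bound follows by the Cauchy-Schwarz inequality.

For smooth $\phi$, let $I(t)=\int_\Omega\av Y\cdot\phi=\e^{-1}\int_\Omega\av{vk}\cdot\phi$. Testing \eqref{keq} with $\e v\cdot\phi$ gives
\[
\e^2I'+I=\int_\Omega\av{v\otimes v\,k}:\n\phi-\int_{\p\Omega}\av{(v\cdot\nu)(v\cdot\phi)k},\qquad I(0)=0.
\]
By \eqref{k1} and the trace inequality, the right side is at most $C\|\phi\|_{W^{1,1}}$ in absolute value. So is $I$. This proves \eqref{k3} for smooth $\phi$, and the general case follows by density.
\end{proof}

\begin{proof}[Proof of Lemma \ref{comp}]
We work locally in $Q_T\subset\R^4$ and fix $1<p<\frac43$, so that bounded sets of $L^1$ are precompact in $W^{-1,p}$. Let $\bar r^\e=\av{r^\e}$. By the Gaussian Poincar\'e inequality, $r^\e-\bar r^\e=O(\e)$ in $L^2_M$. Testing \eqref{req} with $1$ and with $\e\sin v_i$ gives
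\begin{gather*}
\p_t\bar r^\e+\dv_x\av{\e^{-1}\n_vr^\e}=\av{B^\e},\\
e^{-1/2}\p_{x_i}\bar r^\e=-\e\p_t\av{r^\e\sin v_i}-\dv_x\av{v(r^\e-\bar r^\e)\sin v_i}-\av{X^\e_i\cos v_i}+\e\av{B^\e\sin v_i}.
\end{gather*}
By the first identity, the field $(\bar r^\e,\av{\e^{-1}\n_vr^\e})$, which is bounded in $L^2$, has space-time divergence precompact in $W^{-1,p}$. By the second, $\n_x\bar r^\e$ is precompact in $W^{-1,p}$. Since $\bar r^\e$ is bounded, interpolation shows that $\n_x\bar r^\e$ is also precompact in $W^{-1,p'}$. The same is then true of the curl of the field $(\bar r^\e,0)$.

The div-curl lemma of Murat and Tartar \cite[Chapter 10]{FN} now shows that the weak limit of $(\bar r^\e)^2$ is the square of the weak limit of $\bar r^\e$. Hence $\bar r^\e$, and with it $r^\e$, converges strongly along a subsequence.
\end{proof}

\end{document}
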